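\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\La}{\widetilde\Lambda}
\newcommand{\We}{\mathrm{W}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\dl}[1]{\frac{\partial}{\partial #1}}
\renewcommand{\hat}{\widehat}

\title{Boundary calculus on asymptotically AdS spaces\\ from generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
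We give a short proof of the boundary calculus of Grigoriev and Markov, the recursion that produces the equations of motion and gauge transformations of the boundary fields of asymptotically AdS gravity. Normal derivatives are collected into power series in one formal variable. The Einstein equations then enter through a single relation between the Weyl and Cotton tensors, and the recursion consists of the Taylor coefficients of four first-order ordinary differential equations. The proof covers the off-shell boundary system in every bulk dimension $D\geq5$, the on-shell system to all orders, and the extensions to scalar and Yang--Mills fields.
\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotically AdS (AAdS) solution of the Einstein equations leaves two kinds of data on its conformal boundary~\cite{Penrose}: a conformal metric, and a subleading tensor that plays the role of the energy-momentum tensor in holography~\cite{dHSS}. These data obey an obstruction equation and a conservation law, which are usually extracted from the Fefferman--Graham expansion~\cite{FG}.

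Grigoriev and Markov~\cite{GM} described this structure in the language of gauge PDEs~\cite{GK,GM23}, where no gauge has to be chosen. Their main result is the \emph{boundary calculus}~\cite[Theorem~4.12]{GM}. It is a Weyl-covariant recursion for the normal derivatives $T^{(N)}$, $J^{(N)}$ of the Weyl tensor and for certain vector fields $\cD^{(N)}_A$. Its proof rests on three appendices. The first is an induction that establishes simultaneously the form of the Einstein equations at each order and the tangency of $\cD^{(N)}_A$ to their zero locus, by means of an off-shell formula for an $N$-fold commutator. The other two derive the individual relations by further computations with binomial sums.

In this work we prove the same theorem without these computations. An elementary reordering lemma shows that tangential derivatives do not lower the order of vanishing of a conformally covariant tensor. This decouples the Einstein equations from the tangency question. After all normal derivatives are summed into series in a variable $z$, the Einstein equations imposed to order $k$ give
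\begin{equation}\label{intro}
\We_{\Omega cab}(z)+\La z\,\Co_{cab}(z)=O(z^k)\,,
\end{equation}
where $\We$ and $\Co$ are the Weyl and Cotton tensors, the index $\Omega$ labels the normal direction, and $\La$ is the rescaled cosmological constant. We use~\eqref{intro} to eliminate $\Co$ from two Bianchi identities and from one commutator. The Taylor coefficients of the three results are the three relations of the calculus, and tangency follows from the last of them. Only definitions are taken from~\cite{GM}.

Several ingredients are well known. Relation~\eqref{intro} comes from the classical integrability condition for conformally Einstein metrics~\cite{KNT,BEG}, and its components occur order by order in the appendices of~\cite{GM}. The reordering lemma is a Poincar\'e--Birkhoff--Witt type argument, close to~\cite[Proposition~3.5]{GM}. Our series are a formal counterpart of Friedrich's conformal Gauss gauge~\cite{Friedrich}, in which the conformal factor is known explicitly and the frame and connection satisfy transport equations. The Bianchi identities serve as radial equations for the Weyl tensor, in Fefferman--Graham gauge, in~\cite{McGill,HS}. Disposing of the mixed Einstein equations by the contracted Bianchi identity is the method of~\cite{FG}.

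Tensors related to $T^{(N)}$ are studied in~\cite{Graham,BGKW}, and the Yang--Mills (YM) boundary problem in~\cite{GLWZ,BGKW26,Jiang}. The sequel~\cite{DGM} to~\cite{GM} deals with Lagrangian structures, with examples on backgrounds of constant curvature. We are not aware of another proof of the boundary calculus itself.

Section~\ref{sec:prelim} recalls the model and introduces the generating series. In Section~\ref{sec:system} we define the boundary system and prove~\eqref{intro}. The main theorem is stated and proved in Section~\ref{sec:calculus}, and Section~\ref{sec:matter} extends it to scalar and YM fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pre-minimal model}

Throughout, $D\geq5$ is the bulk dimension and $\La=\frac{2\Lambda}{(D-1)(D-2)}\neq0$. We use the model and the conventions of~\cite{GM}, which go back to~\cite{Boulanger,GM23}. The base of the gauge PDE takes no part in the argument, so $E$ denotes its fibre. This is a graded manifold with a vector field $Q$ of degree $1$ satisfying $Q^2=0$. Its coordinates have degrees $0$ and $1$, and those of degree $1$ are the ghosts $\xi^a,C_a{}^b,\lambda_a,\lambda$. The vector fields
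\[
\nabla_a=\Big[\dl{\xi^a},Q\Big],\quad
\Delta^a{}_b=\Big[\dl{C_a{}^b},Q\Big],\quad
\Gamma^a=\Big[\dl{\lambda_a},Q\Big],\quad
\Delta=\Big[\dl{\lambda},Q\Big]
\]
commute with $Q$. On functions of degree zero, $Q=\xi^a\nabla_a+C_a{}^b\Delta^a{}_b+\lambda_a\Gamma^a+\lambda\Delta$.

The functions of degree zero are generated by the nondegenerate metric $g_{ab}$, the scalar $\Omega$, the Weyl tensor $\We_{abcd}$ and their $\nabla$-derivatives, with $\nabla_ag_{bc}=0$. On $g,\Omega,\We$ the field $\Delta^a{}_b$ acts by the tensor rule $\Delta^a{}_bv_c=\delta^a_cv_b$, the field $\Gamma^a$ acts by zero, and $\Delta$ has eigenvalues $2,1,2$. On the ghosts,
\begin{equation}\label{Q}
\begin{gathered}
Q\xi^b=\xi^aC_a{}^b,\qquad Q\lambda=\xi^a\lambda_a,\qquad
Q\lambda_a=C_a{}^b\lambda_b+\tfrac12\xi^b\xi^c\Co_{abc},\\
QC_b{}^c=C_b{}^aC_a{}^c+\lambda_b\xi^c-\lambda^c\xi_b+\delta_b^c\lambda_a\xi^a+\tfrac12\xi^a\xi^d\We^c{}_{bad}\,.
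\end{gathered}
\end{equation}
Both $\We$ and the Cotton tensor $\Co_{abc}=-\Co_{acb}$ are trace-free and have their usual symmetries. These are the structure equations of the normal conformal Cartan connection. On functions of degree zero, $Q^2=0$ gives
\begin{equation}\label{comm}
\begin{gathered}
{}[\Delta^a{}_b,\nabla_c]=\delta^a_c\nabla_b,\qquad [\Delta,\nabla_c]=0,\qquad
[\Gamma^a,\nabla_b]=-\Delta^a{}_b+g^{ad}g_{bc}\Delta^c{}_d+\delta^a_b(\Delta-\Delta^c{}_c),\\
[\nabla_a,\nabla_b]=-\We^d{}_{cab}\Delta^c{}_d-\Co_{dab}\Gamma^d .
\end{gathered}
\end{equation}
The terms of $Q^2C_b{}^c=0$ cubic in $\xi$ give the Bianchi identity, which we record with its trace:
\begin{equation}\label{bianchi}
\nabla_{[a}\We_{bc]de}-\Co_{d[ab}g_{c]e}+\Co_{e[ab}g_{c]d}=0,\qquad (D-3)\Co_{bcd}=-\nabla^a\We_{abcd}\,.
\end{equation}

A \emph{primary tensor} is a finite family $f$ of functions of degree zero that is annihilated by $\Gamma^a$ and on which $\Delta^a{}_b$ and $\Delta$ act by constant matrices.

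\subsection{Einstein equations}

Put $n_a=\nabla_a\Omega$ and $\rho=-\frac1D\nabla^an_a$. The Einstein equations for $\Omega^{-2}g$ are the vanishing of
\[
G_{ab}=\nabla_an_b+\rho g_{ab},\qquad S=\Omega\rho+\tfrac12(n^an_a-\La)\,.
\]
The tensor $G$ is symmetric and trace-free. From~\eqref{comm} we get $\Gamma^an_b=\delta^a_b\Omega$, $\Gamma^a\nabla_bn_c=g_{bc}n^a$ and $\Gamma^a\rho=-n^a$, so $G$ and $S$ are primary. Three identities hold on all of $E$:
\begin{align}
Z_{cab}:=\We_{dcab}n^d+\Omega\Co_{cab}&=\nabla_bG_{ac}-\nabla_aG_{bc}+g_{bc}\nabla_a\rho-g_{ac}\nabla_b\rho\,,\label{Z}\\
(D-1)\nabla_a\rho&=-\nabla^bG_{ab}\,,\label{rho}\\
\nabla_aS&=n^bG_{ab}+\Omega\nabla_a\rho\,.\label{S}
\end{align}
Indeed, both sides of~\eqref{Z} equal $-[\nabla_a,\nabla_b]n_c$. Contraction with $g^{bc}$ gives~\eqref{rho}, and~\eqref{S} is the Leibniz rule.

\subsection{Generating series}

Split the index as $a=(\Omega,A)$. A \emph{tangential derivative} of $f$ is any expression $\nabla_{A_1}\cdots\nabla_{A_r}f$ with $r\geq0$. For a function $f$ and a vector field $V$ on $E$ we set
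\[
f^{(N)}=\nabla_\Omega^Nf,\qquad V^{(N)}=\mathrm{ad}_{\nabla_\Omega}^NV,\qquad
f(z)=\sum_{N\geq0}\frac{z^N}{N!}f^{(N)},\qquad V(z)=\sum_{N\geq0}\frac{z^N}{N!}V^{(N)} .
\]
The \emph{$N$th coefficient} of a series is its coefficient of $z^N/N!$. On series, $\nabla_\Omega$ becomes $d/dz$, which we denote by a prime. Since $\nabla_\Omega$ is a derivation commuting with $Q$, passing to series respects products, and
\[
(Vf)(z)=V(z)f(z),\qquad [Q,V](z)=[Q,V(z)]\,.
\]
We write $\nu_A=\partial/\partial\xi^A$ and $\cD_A(z)=\nabla_A(z)=[Q,\nu_A(z)]$. The $N$th coefficient of $(\nabla_Af)(z)=\cD_A(z)f(z)$ is
\begin{equation}\label{leibniz}
\nabla_\Omega^N\nabla_Af=\sum_{i=0}^N\binom Ni\cD_A^{(N-i)}f^{(i)}\,.
\end{equation}

Series are always formed on $E$, and only afterwards reduced modulo an ideal. A series is $O(z^m)$ if its coefficients with $N<m$ lie in the ideal under consideration. For a vector field this refers to its components.

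\begin{lemma}\label{lem:order}
Let $f$ be a primary tensor. Let $I_m(f)$ be the ideal of functions of degree zero generated by all $\nabla_{a_1}\cdots\nabla_{a_i}f$ with $i\leq m$, and $I_m(f)=0$ for $m<0$.
\begin{enumerate}
\item The fields $\Delta^a{}_b,\Delta,\Gamma^a$ preserve $I_m(f)$, and $\Gamma^af^{(m)}\in I_{m-1}(f)$. Permuting the derivatives in $\nabla_{a_1}\cdots\nabla_{a_m}f$ changes it by an element of $I_{m-2}(f)$.
\item Suppose that $f(z)=O(z^m)$ modulo an ideal whose degree zero part is preserved by $\nabla_A$. Then this ideal contains $I_{m-1}(f)$, and $(\nabla_Af)(z)=O(z^m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Commute $\Delta^a{}_b$, $\Delta$ or $\Gamma^a$ to the right using~\eqref{comm}. The first two keep the number of derivatives and $\Gamma^a$ lowers it by one. The last relation in~\eqref{comm} then gives $[\nabla_a,\nabla_b]I_j(f)\subset I_j(f)$. Together with $\nabla_aI_j(f)\subset I_{j+1}(f)$ this proves part~1.

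Now apply to $f$ a word of $i\leq m$ derivatives, of which $j<m$ are $\nabla_\Omega$. Modulo $I_{i-2}(f)$ the result is a tangential derivative of $f^{(j)}$. By induction on $i$ it lies in the ideal, which proves part~2.
\end{proof}

\section{Boundary system}\label{sec:system}

\subsection{Ideals on the boundary}

\begin{definition}[\cite{GM}]
For $0\leq k\leq\infty$, the ideal $\cK^{(k)}$ is generated by the functions
\begin{equation}\label{chi}
\Omega,\qquad n_A,\qquad g_{\Omega A},\qquad n_\Omega-g_{\Omega\Omega},\qquad \Omega^{(2)},
\end{equation}
by their images under $Q$, by $S$, and by the tangential derivatives of $G^{(i)}_{ab}$ for $i\leq k$. Its zero locus is $E^{(k)}$, and $\cE=E^{(\infty)}$ is the on-shell boundary system.
\end{definition}

Functions on $E^{(k)}$ are functions on $E$ modulo $\cK^{(k)}$. To accommodate matter fields later, we call an ideal \emph{admissible} if it is generated by $\cK^{(0)}$ and the tangential derivatives of $f^{(i)}$, $i\leq k_f$, for some primary tensors $f$ and some $k_f\leq\infty$. Every $\cK^{(k)}$ is admissible. We write
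\[
T_{AB}=\We_{\Omega A\Omega B},\qquad J_{ABC}=\We_{AB\Omega C},\qquad \hat\Delta=\Delta-\Delta^\Omega{}_\Omega\,.
\]

\begin{lemma}\label{lem:ideal}
An admissible ideal $\cK$ contains $g_{\Omega\Omega}-\La$, $\rho$ and $J_{ABC}$. It is generated by its degree zero part and
\begin{equation}\label{ghosts}
\xi^\Omega,\qquad C_A{}^\Omega,\qquad C_\Omega{}^A,\qquad C_\Omega{}^\Omega+\lambda,\qquad\lambda_\Omega\,.
\end{equation}
It is preserved by $Q$, by $\partial/\partial\xi^A$, $\partial/\partial C_A{}^B$, $\partial/\partial\lambda_A$, and by $\nabla_A,\Delta^A{}_B,\Gamma^A,\hat\Delta$.
\end{lemma}
\begin{proof}
Let $\approx$ denote equality modulo the ideal generated by the degree zero part of $\cK$. From~\eqref{chi} we have $n^a\approx\delta^a_\Omega$. Then $S\approx0$ gives $g_{\Omega\Omega}\approx\La$, and $G_{\Omega\Omega}\approx0$ gives $\rho\approx0$. Hence $\nabla_an_b\approx0$. Identity~\eqref{Z} now reads $J_{ABC}\approx g_{BC}\nabla_A\rho-g_{AC}\nabla_B\rho$. Since $g^{BC}J_{ABC}\approx0$, we get $\nabla_A\rho\approx0$ and $J_{ABC}\approx0$. Thus $\nabla_A\Omega^{(2)}=\nabla_AG_{\Omega\Omega}-g_{\Omega\Omega}\nabla_A\rho\approx0$, and $\nabla_AS\approx0$ by~\eqref{S}. So $\nabla_A$ preserves the degree zero part of $\cK$.

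Next, $Q\Omega\approx\La\xi^\Omega$. Up to multiples of $\xi^\Omega$, the images under $Q$ of the other four functions~\eqref{chi} reduce to
\[
\La C_A{}^\Omega,\qquad g_{AB}C_\Omega{}^B+\La C_A{}^\Omega,\qquad-\La(C_\Omega{}^\Omega+\lambda),\qquad\La\lambda_\Omega\,.
\]
This gives the generators~\eqref{ghosts}. Consequently, for $h$ of degree zero,
\begin{equation}\label{Qred}
Qh=\big(\xi^A\nabla_A+C_A{}^B\Delta^A{}_B+\lambda_A\Gamma^A+\lambda\hat\Delta\big)h\quad\bmod\cK\,.
\end{equation}
Modulo $g_{\Omega A}$, the first line of~\eqref{comm} holds with capital indices and with $\hat\Delta$ in place of $\Delta$. When $\Delta^A{}_B,\Gamma^A,\hat\Delta$ act on a generator $\nabla_{A_1}\cdots\nabla_{A_r}f^{(i)}$, where $f$ may be $G$, they can therefore be moved to the right. They send $f^{(i)}$ into $I_i(f)$, which lies in $\cK$ by Lemma~\ref{lem:order}. So $Q$ maps these generators into $\cK$. As $QS=\xi^a\nabla_aS$ and $Q^2=0$, we obtain $Q\cK\subset\cK$.

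Finally, $\partial/\partial\xi^A$, $\partial/\partial C_A{}^B$, $\partial/\partial\lambda_A$ and $\partial/\partial\lambda-\partial/\partial C_\Omega{}^\Omega$ annihilate~\eqref{ghosts} and all functions of degree zero. Hence they preserve $\cK$, and so do their commutators with $Q$.
\end{proof}

\subsection{Induced Einstein equations}

The functions $g_{\Omega A}$ and $g_{\Omega\Omega}-\La$ lie in $\cK^{(0)}$ and are annihilated by every $\nabla_a$. We may therefore set them to zero in any identity before passing to series, and we do so from now on. In particular, \eqref{bianchi} has the components
\begin{align}
(D-3)\Co_{B\Omega C}&=-\La^{-1}\nabla_\Omega T_{BC}-\nabla^AJ_{ABC}\,,\label{B1}\\
(D-3)\Co_{CAB}&=-\La^{-1}\nabla_\Omega J_{ABC}-\nabla^L\We_{LCAB}\,,\label{B2}\\
\nabla_\Omega J_{ABC}&=\nabla_AT_{BC}-\nabla_BT_{AC}-\La\Co_{CAB}+g_{BC}\Co_{\Omega\Omega A}-g_{AC}\Co_{\Omega\Omega B}\,.\label{B3}
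\end{align}

\begin{prop}\label{prop:master}
On $E^{(k)}$ one has $\rho(z)=O(z^{k+1})$, $n^a(z)=\delta^a_\Omega+O(z^{k+2})$, $\Omega(z)=\La z+O(z^{k+3})$, and
\begin{equation}\label{master}
\We_{\Omega cab}(z)+\La z\,\Co_{cab}(z)=O(z^k)\,.
\end{equation}
\end{prop}
\begin{proof}
By definition $G(z)=O(z^{k+1})$, so $(\nabla_aG_{bc})(z)=O(z^k)$ by Lemma~\ref{lem:order}. By~\eqref{rho} and~\eqref{Z}, the series of $\nabla_a\rho$ and $Z_{cab}$ are $O(z^k)$ too. The first three claims follow by integrating in turn $\rho'=O(z^k)$, $n_a'=G_{\Omega a}-\rho g_{\Omega a}$ and $\Omega'=n_\Omega$. Substituting them into $Z_{cab}(z)=O(z^k)$ gives~\eqref{master}.
\end{proof}

\subsection{Off-shell boundary system}\label{sec:hatE}

\begin{definition}[\cite{GM}]\label{def:hatE}
The submanifold $\hat b:\hat E\hookrightarrow E$ is defined by the ideal $\hat\cK$ generated by $\cK^{(0)}$ and the symmetrised tangential derivatives of $\Omega^{(j+2)}$, $j\geq0$, and of
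\[
U^{[j]}_{BC}=(D-3-j)T^{(j)}_{BC}-j\La\,\nabla_\Omega^{j-1}\nabla^AJ_{ABC}\,,\qquad j\geq0,\quad j\neq D-3\,.
\]
\end{definition}

Let $\cB_0$ be the algebra of functions on $E^{(D-3)}$ generated by the ghosts $\xi^A,C_A{}^B,\lambda_A,\lambda$, the functions of $g_{AB}$, and the tangential derivatives of $\We_{ABCL}$. Let $\cB$ be generated by $\cB_0$ and the tangential derivatives of the subleading field $\cT_{AB}=T^{(D-3)}_{AB}$. A vector field on $E$ is \emph{projectable} if it preserves $\cK^{(D-3)}$ and its restriction to $E^{(D-3)}$ preserves $\cB$.

In~\cite{GM} the functions on $\hat E$ are written as $\hat f=\hat b^*f$ with $f\in\cB$, and a projectable field acts on them by $V\hat f=\hat b^*Vf$. We shall prove the calculus in $\cB$ itself, before $\hat b^*$ is applied. The separate statement of~\cite{GM} that $\hat b^*$ is bijective on $\cB$ is therefore neither used nor reproved here. All we need about $\hat E$ is that identities on $E^{(D-3)}$ can be restricted to it.

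\begin{prop}\label{prop:incl}
$\hat E\subset E^{(D-3)}$.
\end{prop}
\begin{proof}
Assume that $\cK^{(k)}\subset\hat\cK$ for some $0\leq k\leq D-4$. We show that $\hat\cK$ contains the tangential derivatives of $\gamma_{ab}=G_{ab}^{(k+1)}$, and hence $\cK^{(k+1)}$. We work on $E^{(k)}$. By Lemma~\ref{lem:order} and~\eqref{rho},
\[
(\nabla_aG_{bc})^{(k)}=\delta_a^\Omega\gamma_{bc}\,,\qquad(\nabla_a\rho)^{(k)}=-\frac{\gamma_{a\Omega}}{(D-1)\La}\,.
\]
By~\eqref{S} we have $S'=O(z^{k+1})$. So the series of $S$ is $O(z^{k+2})$, and by Lemma~\ref{lem:order} so is that of $\nabla_AS$. Also $U^{[k]}_{BC}=(D-3)Z^{(k)}_{B\Omega C}$, by Proposition~\ref{prop:master} and~\eqref{B1}. Now~\eqref{S}, the definition of $G_{\Omega\Omega}$, and~\eqref{Z} give respectively
\[
0=\Big(1-\frac{k+1}{D-1}\Big)\gamma_{A\Omega}\,,\qquad
\Omega^{(k+3)}=\frac{D}{D-1}\gamma_{\Omega\Omega}\,,\qquad
\frac{U^{[k]}_{BC}}{D-3}=-\gamma_{BC}-\frac{g_{BC}\gamma_{\Omega\Omega}}{(D-1)\La}\,.
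\]
Solve these for $\gamma$. Since $\nabla_A$ preserves $\cK^{(k)}$ and annihilates $g$, the symmetrised tangential derivatives of $\gamma$ lie in $\hat\cK$.

It remains to remove the symmetrisation. On $E^{(k)}$ the fields $\nabla_A,\Delta^A{}_B,\Gamma^A,\hat\Delta$ obey all of~\eqref{comm} with capital indices, because $J_{ABC}=0$ and $\Co_{\Omega AB}=[\nabla_A,\nabla_B]\rho=0$ there. The family $\gamma$ is primary for these fields, because $\Gamma^A\gamma\in I_k(G)\subset\cK^{(k)}$. By the proof of part~1 of Lemma~\ref{lem:order}, a tangential derivative of $\gamma$ differs from its symmetrisation by a combination of tangential derivatives of $\gamma$ of lower order. Induction on the order completes the proof.
\end{proof}

\section{Boundary calculus}\label{sec:calculus}

\subsection{Radial equations}

Introduce the following vector fields of degree $-1$:
\[
\ell^a=\dl{\lambda_a},\qquad \mu^A=\dl{C_A{}^\Omega}-\La g^{AB}\dl{C_\Omega{}^B},\qquad \kappa^A(z)=\ell^A(z)-z\mu^A(z)\,.
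\]

\begin{prop}\label{prop:ode}
On $E^{(k)}$ the generating series satisfy
\begin{align}
(D-3)T_{BC}-zT_{BC}'&=\La z\,\cD^AJ_{ABC}+O(z^k)\,,\label{odeT}\\
zJ_{ABC}'-J_{ABC}&=z\,(\cD_AT_{BC}-\cD_BT_{AC})+O(z^k)\,,\label{odeJ}\\
z\nu_A'&=-zJ^L{}_{CA}\dl{C_C{}^L}+\La^{-1}T_{CA}\,\kappa^C+O(z^k)\,,\label{odenu}\\
\kappa_A'&=-\La z\,\nu_A\,.\label{odekappa}
\end{align}
\end{prop}
\begin{proof}
By~\eqref{master}, up to $O(z^k)$ we have
\begin{equation}\label{elim}
\La z\,\Co_{B\Omega C}=-T_{BC},\qquad \La z\,\Co_{CAB}=-J_{ABC},\qquad z\,\Co_{\Omega\Omega A}=0\,.
\end{equation}
Multiply the series of~\eqref{B1} by $\La z$ and that of~\eqref{B3} by $z$, and substitute~\eqref{elim}. This gives~\eqref{odeT} and~\eqref{odeJ}.

Differentiating~\eqref{Q} with respect to $\xi^\Omega$ gives the action of $\nabla_\Omega$ on the ghosts:
\begin{gather*}
\nabla_\Omega\xi^b=C_\Omega{}^b,\qquad\nabla_\Omega\lambda=\lambda_\Omega,\qquad\nabla_\Omega\lambda_a=\xi^c\Co_{a\Omega c},\\
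\nabla_\Omega C_b{}^c=-\delta^c_\Omega\lambda_b+g_{b\Omega}\lambda^c-\delta_b^c\lambda_\Omega+\xi^d\We^c{}_{b\Omega d}\,.
\end{gather*}
From this we read off
\begin{gather*}
\Big[\nabla_\Omega,\dl{C_C{}^L}\Big]=0,\qquad[\nabla_\Omega,\ell^A]=\mu^A,\qquad[\nabla_\Omega,\mu^A]=\La\nu^A,\\
[\nabla_\Omega,\nu_A]=-J^L{}_{CA}\dl{C_C{}^L}-\La^{-1}T_{CA}\,\mu^C-\Co_{c\Omega A}\,\ell^c .
\end{gather*}
The first line gives $\kappa_A'=-z\mu_A'=-\La z\nu_A$. Multiplying the series of the second line by $z$ and substituting~\eqref{elim} gives~\eqref{odenu}.
\end{proof}

Equation~\eqref{odekappa} integrates to
\begin{equation}\label{kappa}
\kappa_A(z)=\ell_A-\La\sum_{m\geq2}(m-1)\frac{z^m}{m!}\,\nu_A^{(m-2)}\,.
\end{equation}
Hence the $N$th coefficient of a product with $\kappa$ involves the numbers
\[
d^i_N=\binom Ni(N-1-i)\,.
\]

If $V$ has degree $-1$ and $f$ has degree zero, then $[Q,V]f=VQf$, which is linear in $V$ over functions. We can thus compute the $N$th coefficient of $[Q,\kappa_A(z)]f(z)$ once from~\eqref{kappa} and once from the definition of $\kappa$. For $f$ of degree zero with $\Gamma^af=0$, comparison of the two results gives
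\begin{equation}\label{Gamma}
\Gamma_Af^{(N)}=\La\sum_{i=0}^{N-2}d^i_N\,\cD_A^{(N-2-i)}f^{(i)}+N\big(\La\,\Delta^\Omega{}_Af-g_{AB}\Delta^B{}_\Omega f\big)^{(N-1)}\,.
\end{equation}
This holds on every $E^{(k)}$ and for all $N$.

\subsection{The recursion}

\begin{theorem}[Boundary calculus]\label{thm:main}
The following relations hold on $E^{(D-3)}$, and hence on $\hat E$:
\begin{align}
T^{(N)}_{BC}&=\frac{N\La}{D-3-N}\,\nabla_\Omega^{N-1}\nabla^AJ_{ABC}\,,&&0\leq N\leq D-4,\label{T}\\
J^{(N)}_{ABC}&=\frac{N}{N-1}\,\nabla_\Omega^{N-1}(\nabla_AT_{BC}-\nabla_BT_{AC})\,,&&2\leq N\leq D-4.\label{J}
\end{align}
For $1\leq N\leq D-4$ one has $\cD^{(N)}_A=[Q,\nu^{(N)}_A]$ with
\begin{equation}\label{nu}
\nu^{(N)}_A=-J^{(N-1)L}{}_{CA}\dl{C_C{}^L}+\frac{1}{\La N}T^{(N)}_{CA}\dl{\lambda_C}-\frac1N\sum_{i=1}^{N-2}d^i_N\,T^{(i)C}{}_A\,\nu_C^{(N-2-i)}\,,
\end{equation}
so that on functions $f$ of degree zero
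\begin{equation}\label{D}
\cD^{(N)}_Af=\Big(-J^{(N-1)L}{}_{CA}\Delta^C{}_L+\frac{1}{\La N}T^{(N)}_{CA}\Gamma^C-\frac1N\sum_{i=1}^{N-2}d^i_N\,T^{(i)C}{}_A\,\cD_C^{(N-2-i)}\Big)f\,.
\end{equation}
The initial values are
\begin{equation}\label{init}
T^{(0)}_{AB}=0,\qquad J^{(0)}_{ABC}=0,\qquad J^{(1)}_{ABC}=-\La\Co_{CAB}=\frac{\La}{D-4}\nabla^L\We_{LCAB},\qquad\cD^{(0)}_A=\nabla_A\,,
\end{equation}
and for $N\leq D-3$
\begin{equation}\label{GT}
\Gamma_AT^{(N)}_{BC}=\La\sum_{i=0}^{N-2}d^i_N\,\cD_A^{(N-2-i)}T^{(i)}_{BC}+N\La\big(J^{(N-1)}_{ABC}+J^{(N-1)}_{ACB}\big)\,.
\end{equation}
Together with~\eqref{leibniz}, these relations determine $T^{(N)}$, $J^{(N)}$ and $\cD_A^{(N)}$ recursively for $N\leq D-4$. These functions belong to $\cB_0$, and these vector fields, as well as $Q$, $\Delta^A{}_B$ and $\Gamma^A$, are projectable.

On $\cE$ the relations hold with no upper bound on $N$, except that $N\neq D-3$ in~\eqref{T}. There they determine all $T^{(N)}$, $J^{(N)}$, $\cD_A^{(N)}$ in terms of the generators of $\cB$.
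\end{theorem}

Applying $\hat b^*$ gives~\cite[Theorem~4.12]{GM}, together with its on-shell extension~\cite[Remark~4.13]{GM}.

\begin{proof}
\emph{Relations.} Take $k=D-3$, so that the error terms in Proposition~\ref{prop:ode} do not affect the coefficients with $N\leq D-4$. The $N$th coefficients of~\eqref{odeT} and~\eqref{odeJ} are~\eqref{T} and~\eqref{J}, and their zeroth coefficients give $T^{(0)}=J^{(0)}=0$. By~\eqref{kappa}, the $N$th coefficient of~\eqref{odenu} is $N$ times~\eqref{nu}. Applying~\eqref{nu} to $Qf$ gives~\eqref{D}.

Since $k\geq2$, the coefficient of $z$ in~\eqref{elim} gives $J^{(1)}_{ABC}=-\La\Co_{CAB}$. Then~\eqref{B2} becomes $(D-4)\Co_{CAB}=-\nabla^L\We_{LCAB}$, which completes~\eqref{init}. Formula~\eqref{GT} is~\eqref{Gamma} for $f=T_{BC}$, because $\Delta^\Omega{}_AT_{BC}=J_{ABC}+J_{ACB}$ and $\Delta^A{}_\Omega T_{BC}=0$.

\emph{Tangency.} Let $N\leq D-4$. By~\eqref{nu} and induction, $\nu_A^{(N)}$ is a combination of $\partial/\partial\xi^B$, $\partial/\partial C_B{}^C$ and $\partial/\partial\lambda_B$ modulo $\cK^{(D-3)}$. By Lemma~\ref{lem:ideal}, it preserves $\cK^{(D-3)}$, and so does $\cD_A^{(N)}$. The right-hand side of~\eqref{leibniz} can therefore be evaluated within $E^{(D-3)}$.

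\emph{Recursion.} By~\eqref{init} we have $\Co_{ABC}\in\cB_0$. So~\eqref{Q}, \eqref{ghosts} and~\eqref{Qred} show that $Q$ maps the ghosts, $g_{AB}$ and $\We_{ABCL}$ into $\cB_0$. It follows that $\nabla_A$ preserves $\cB_0$. Since $[Q,\nabla_A]=0$, so does $Q$, and hence so do $\Delta^A{}_B$ and $\Gamma^A$. All these actions are explicit.

Let $1\leq N\leq D-4$. Suppose that $T^{(i)}$, $J^{(i)}$ and the components of $\nu_A^{(i)}$ have been expressed as elements of $\cB_0$ for $i<N$. Then the $\cD_A^{(i)}$ with $i<N$ are known derivations of $\cB_0$. By~\eqref{leibniz}, the right-hand sides of~\eqref{T} and~\eqref{J} involve only these data. This expresses $T^{(N)}$ and $J^{(N)}$ as elements of $\cB_0$, with $J^{(1)}$ taken from~\eqref{init}. Then~\eqref{nu} does the same for the components of $\nu_A^{(N)}$.

Finally, $\Delta^A{}_B$ acts on $T^{(N)}$ by the tensor rule and $\hat\Delta T^{(N)}=-NT^{(N)}$. So~\eqref{Qred} and~\eqref{GT} with $N=D-3$ give $Q\cT_{AB}\in\cB$. Thus $Q$ preserves $\cB$, and so do $\Delta^A{}_B$, $\Gamma^A$ and $\cD^{(N)}_A$ for $N\leq D-4$.

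On $\cE$ we take $k=\infty$, and the error terms are absent. The same induction continues in the restriction of $\cB$ to $\cE$, with $T^{(D-3)}=\cT$ as a generator.
\end{proof}

\section{Boundary calculus for (gauge) fields}\label{sec:matter}

We now enlarge $E$ by matter fields, defined as in~\cite[Section~6]{GM}. A scalar field is a primary tensor $\varphi$ with $Q\varphi=\xi^a\nabla_a\varphi+w\lambda\varphi$. A YM field consists of a Lie algebra valued ghost $\cC$ and curvature $F_{ab}$, with $\nabla_{[a}F_{bc]}=0$ and
\[
Q\cC=-\tfrac12[\cC,\cC]+\tfrac12\xi^a\xi^bF_{ab},\qquad QF_{ab}=\xi^c\nabla_cF_{ab}+C_a{}^cF_{cb}+C_b{}^cF_{ac}-[\cC,F_{ab}]\,.
\]

The scalar field changes nothing in the preceding arguments. The YM field brings the vector fields $R_I=[\partial/\partial\cC^I,Q]$, which commute with $\nabla_a$. It adds $-F^I_{ab}R_I$ to $[\nabla_a,\nabla_b]$ and $\cC^IR_I$ to~\eqref{Qred}. We require $R_I$ to act on primary tensors by constant matrices. Lemmas~\ref{lem:order} and~\ref{lem:ideal} then hold with the same proofs, with $R_I$ treated like $\Delta$, and $\partial/\partial\cC^I$ preserves admissible ideals.

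\subsection{Scalar field}

Put $c_{w,N}=N+1-D-2w$, and suppose that it vanishes at a positive integer $N=N^*$. The Klein--Gordon equation with $m^2=-\La w(D-1+w)$ is the vanishing of
\[
P=\Omega^2\nabla^a\nabla_a\varphi+\Omega\,(c_{w,1}n^a\nabla_a\varphi+wD\rho\varphi)+w(D-1+w)(n^an_a-\La)\varphi\,.
\]
By~\eqref{comm}, $\Gamma^b\nabla_a\varphi=w\delta^b_a\varphi$ and $\Gamma^b\nabla^a\nabla_a\varphi=-c_{w,1}\nabla^b\varphi$. Hence $\Gamma^bP=0$, and $P$ is primary.

\begin{prop}[{cf.~\cite[Proposition~6.3]{GM}}]
Over $\cE$, the equations $P^{(N)}=0$ with $N<N^*$ are equivalent to
\begin{equation}\label{phi}
\varphi^{(N)}=-\frac{N-1}{c_{w,N}}\La\,\nabla_\Omega^{N-2}\nabla^A\nabla_A\varphi\,,\qquad1\leq N<N^*.
\end{equation}
On the zero locus of their tangential derivatives, all $\cD_A^{(N)}$ are tangent and obey~\eqref{D}. Relations~\eqref{phi}, \eqref{D} and~\eqref{leibniz} determine $\varphi^{(N)}$, $N<N^*$, in terms of $\cB$ and the tangential derivatives of $\varphi$.
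\end{prop}
\begin{proof}
Proposition~\ref{prop:master} with $k=\infty$ gives
\[
P(z)=\La z\,\big(z\varphi''+c_{w,1}\varphi'+\La z\,\cD^A\cD_A\varphi\big)\,,
\]
whose coefficients yield~\eqref{phi}. The ideal of the locus is admissible, so~\eqref{D} and tangency follow as in Theorem~\ref{thm:main}. The algebra generated by $\cB$ and the tangential derivatives of $\varphi$ is preserved by $Q$ and by all $\nu_A^{(N)}$, and hence by all $\cD_A^{(N)}$. Applying~\eqref{leibniz} twice to~\eqref{phi}, we find by induction that it contains $\varphi^{(N)}$ for $N<N^*$.
\end{proof}

The transformation law of the subleading field $\varphi^{(N^*)}$ follows from~\eqref{Gamma}, whose last term vanishes for $f=\varphi$.

\subsection{Yang--Mills theory}

Put $J_A=F_{\Omega A}$. Let $\cK^\YM$ be the ideal generated by $\cK^{(D-3)}$ and the tangential derivatives of the equations
\begin{equation}\label{YMJ}
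J_B^{(N)}=\frac{N\La}{D-4-N}\,\nabla_\Omega^{N-1}\nabla^AF_{AB}\,,\qquad0\leq N\leq D-5\,.
\end{equation}
The off-shell system $\hat E^\YM$ of~\cite{GM} is defined by $\hat\cK$ and by these equations for all $N\neq D-4$. By Proposition~\ref{prop:incl} it lies in the zero locus of $\cK^\YM$. Extend $\cB_0$ and $\cB$ by $\cC$ and the tangential derivatives of $F_{AB}$. Extend $\cB$ further by the tangential derivatives of $J_A^{(D-4)}$.

\begin{theorem}[{Yang--Mills boundary calculus, cf.~\cite[Theorem~6.14]{GM}}]
On the zero locus of $\cK^\YM$ one has $J_A^{(0)}=0$ and
\begin{align}
F^{(N)}_{AB}&=\nabla_\Omega^{N-1}(\nabla_AJ_B-\nabla_BJ_A)\,,&&1\leq N\leq D-5,\label{YMF}\\
\Gamma_AJ^{(N)}_B&=\La\sum_{i=0}^{N-2}d^i_N\,\cD_A^{(N-2-i)}J_B^{(i)}+N\La F^{(N-1)}_{AB}\,,&&0\leq N\leq D-4.\label{YMG}
\end{align}
Formula~\eqref{D} holds with the additional term $-J_A^{(N-1)I}R_I$ in the bracket. Together with~\eqref{YMJ}, \eqref{leibniz} and Theorem~\ref{thm:main}, these relations determine $F^{(N)}_{AB},J^{(N)}_A\in\cB_0$ and $\cD_A^{(N)}$ recursively for $N\leq D-5$. These vector fields and $Q$ preserve $\cK^\YM$ and $\cB$.
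\end{theorem}
\begin{proof}
We first show that $\cK^\YM$ is admissible. The YM equations are the vanishing of
\[
Y_b=(4-D)n^aF_{ab}+\Omega\nabla^aF_{ab}\,.
\]
By~\eqref{comm}, $\Gamma^c\nabla^aF_{ab}=(D-4)F^c{}_b$ and $\nabla^b\nabla^aF_{ab}=0$. Hence $Y$ is primary and
\begin{equation}\label{noether}
\Omega\nabla^bY_b=(D-3)\,n^bY_b\,.
\end{equation}
Over $E^{(D-3)}$, Proposition~\ref{prop:master} gives $Y_B(z)=(4-D)J_B+zJ_B'+\La z\,\cD^AF_{AB}+O(z^{D-1})$. Thus~\eqref{YMJ} says that $Y_B^{(N)}=0$ for $N\leq D-5$.

Suppose that $Y_b(z)=O(z^m)$ modulo $\cK^\YM$, where $0\leq m\leq D-5$. By Lemma~\ref{lem:order}, the $m$th coefficient of~\eqref{noether} is $mY_\Omega^{(m)}=(D-3)Y_\Omega^{(m)}$. So $Y_\Omega^{(m)}=0$, and $Y_b(z)=O(z^{m+1})$. By induction, $\cK^\YM$ is generated by $\cK^{(D-3)}$ and the tangential derivatives of all components of $Y^{(N)}$, $N\leq D-5$. It is therefore admissible.

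Relation~\eqref{YMF} follows from $\nabla_{[\Omega}F_{AB]}=0$, and~\eqref{YMG} is~\eqref{Gamma} for $f=J_B$. Since $\nabla_\Omega\cC=\xi^AJ_A$, the field $\partial/\partial\cC^I$ commutes with $\nabla_\Omega$, and the right-hand side of~\eqref{odenu} acquires the term $-zJ_A^I\,\partial/\partial\cC^I$. This produces the additional term in~\eqref{D}. The tangency and recursion steps in the proof of Theorem~\ref{thm:main} now apply, with~\eqref{YMJ}, \eqref{YMF}, \eqref{YMG} in the roles of~\eqref{T}, \eqref{J}, \eqref{GT}.
\end{proof}

\section{Conclusions}

The boundary calculus of~\cite{GM} is the Taylor expansion of the radial equations~\eqref{odeT}--\eqref{odekappa}. The denominators $D-3-N$ and $N-1$ come from the operator $z\,d/dz$ in the first two equations, and the numbers $d^i_N$ from integrating the last one. The off-shell range $N\leq D-4$ is set by the single error term in~\eqref{master}. The vector fields $\cD_A^{(N)}$ are derived from the ghost sector and~\eqref{master} alone, which is why the scalar and YM fields require little beyond the series of their own field equations.

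\end{document}
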